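\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{mc}[theorem]{Main Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fd}{\mathfrak d}
\newcommand{\covN}{\operatorname{cov}(\mathrm{null})}
\newcommand{\Sym}{\operatorname{Sym}}
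\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Factors with no isomorphic ultrapowers]{II$_1$ factors: when elementarily equivalent factors have no isomorphic ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much of a separable II$_1$ factor is remembered by its ultrapowers over $\omega$. Under CH only its first order theory is remembered, and Farah, Hart and Sherman asked whether the same is true without CH. We show that their question is independent of ZFC. Assume $\fd<\covN$, as in the random real model. Then for \emph{every} separable II$_1$ factor $M$ there is an elementarily equivalent separable factor $N$ such that $M^\cU\not\cong N^\cV$ for \emph{all} free ultrafilters $\cU,\cV$ on $\omega$. Moreover, the hyperfinite factor is determined among separable factors by any one of its ultrapowers. The reason is that, under this assumption, isomorphisms of ultraproducts can tell finite dimensional subalgebras from infinite dimensional ones.
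\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $M,N$ be II$_1$ factors with separable predual. We compare two conditions:
\begin{enumerate}
\item[$(*)^{\rm ee}_{M,N}$] $M\equiv N$, that is, they have the same theory in continuous logic;
\item[$(*)^{\rm up}_{M,N}$] $M^\cU\cong N^\cV$ for some free ultrafilters $\cU,\cV$ on $\omega$.
\end{enumerate}
The second implies the first. Under CH the ultrapowers are saturated, so the first implies the second; this is Keisler's isomorphism theorem for II$_1$ factors, see \cite{FHS2,FHS3}.

\begin{question}[Farah--Hart--Sherman {\cite[\S4]{FHS3}}]\label{q1}
Does $(*)^{\rm ee}_{M,N}$ imply $(*)^{\rm up}_{M,N}$ without CH?
\end{question}

One counterexample would answer this, but it is natural to want more.

\begin{question}\label{q2}
Is there even one complete theory of II$_1$ factors for whose separable models the implication is provable in ZFC?
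\end{question}

Every separable II$_1$ factor is elementarily equivalent to continuum many non-isomorphic ones \cite[Theorem 4.3]{FHS3}. So under CH no such factor is determined by its ultrapower, not even the hyperfinite factor $R$.

\begin{question}\label{q3}
Is it consistent that $(*)^{\rm up}_{M,R}$ implies $M\cong R$?
\end{question}

We answer \ref{q1} and \ref{q2} negatively and \ref{q3} positively, all from the inequality $\fd<\covN$.

Let us recall what was known. If CH fails, each II$_1$ factor has non-isomorphic ultrapowers \cite{FHS1}. There are also special ultrafilters for which certain ultraproducts have few isomorphisms; they were constructed by Shelah \cite{Sh509}, and De Bondt and Thom \cite{DT} recently used such ultrafilters for universal sofic groups. Results of this kind choose the ultrafilter, whereas to refute $(*)^{\rm up}_{M,N}$ one has to deal with all pairs of ultrafilters. In \cite{BCI}, and for matrix ultraproducts in \cite{AT,AG}, factors are separated for all ultrafilters, but they are separated by their theories. Alekseev and Thom \cite{AT} also prove preservation of internal subalgebras in matrix ultraproducts. There all coordinates are finite dimensional, so the distinction studied here does not arise.

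The closest earlier work concerns discrete structures. Shelah \cite{Sh326} proved that consistently two elementarily equivalent countable graphs have no isomorphic ultrapowers over $\omega$. Goto \cite{Go} showed that Keisler's theorem for countable structures implies $\covN\le\fd$. Our set theoretic hypothesis is taken from there, and the covering argument in \ref{main} is a variant of theirs. Their counterexamples are built for the purpose. Here the theory is given in advance, and the structures are metric.

The proof has a parallel in Shelah's work on order types of models of PA \cite[\S3]{Sh924}. There the size of a non-standard initial segment is not part of its order, and yet order isomorphisms are made to respect it: if the sizes are too far apart, counting produces an element on one side whose image is omitted on the other. Here the dimension of a subalgebra plays a similar role; see Discussion \ref{disc}.

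The paper is arranged as follows. In \S1 we show that every finite group, in its regular representation, is definable in every II$_1$ factor by one fixed formula. Thus an isomorphism of ultraproducts of factors induces isomorphisms of ultraproducts of countable groups.

In \S2 we do the counting. We deduce that every isomorphism preserves the property of lying in an ultraproduct of finite dimensional subalgebras (Theorem \ref{pres}). This answers Questions \ref{q1} and \ref{q3} (Theorem \ref{hyper}).

In \S3 we use the ability to recognize finiteness to read a standard system off an ultrapower. It follows that every separable II$_1$ factor $M$ has a separable $N\equiv M$ for which $(*)^{\rm up}_{M,N}$ fails (Theorem \ref{every}). This answers Question \ref{q2}.

In \S4 we comment on the assumptions.

\begin{convention}
1) $\cU,\cV$ are free ultrafilters on $\omega$, and ``for $\cU$-most $n$'' means for a set of $n$ in $\cU$. We write $\prod_\cU M_n$ for the tracial ultraproduct and $\prod_n \Gamma_n/\cU$ for the classical one.

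\noindent 2) The trace is $\tau$, the operator norm unit ball of $M$ is $(M)_1$, and the unitary group is $U(M)$. Distances refer to $\|x\|_2=\tau(x^*x)^{1/2}$. Separable means separable in this norm. Formulas are those of \cite{FHS2}, with variables ranging over the unit ball.

\noindent 3) $\fd$ is the least size of a dominating family in ${}^\omega\omega$, and $\covN$ is the least number of null sets covering $[0,1]$.
\end{convention}

\section{Finite groups inside a factor}

We define finite groups by a formula (\ref{theta}), show that anything this formula defines in an ultraproduct is an ultraproduct of countable groups (\ref{levels}), and determine when these groups are finite (\ref{fin}). This section is in ZFC.

\begin{definition}
1) A subgroup $\Gamma$ of $U(M)$ is \emph{orthonormal} when $\tau(g)=0$ for all $g\in\Gamma\setminus\{1\}$. Its members are then at mutual distance $\sqrt2$.

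\noindent 2) A subset of $\prod_\cU M_n$ is \emph{matricial} when it is contained in $\prod_\cU B_n$ for some finite dimensional unital $*$-subalgebras $B_n\subseteq M_n$.
\end{definition}

\begin{fact}\label{facts}
Let $M$ and $M_n$ be II$_1$ factors.
\begin{enumerate}
\item[(a)] Two $*$-homomorphisms from a finite dimensional algebra into $M$ which induce the same trace are unitarily conjugate.
\item[(b)] If $H\le U(M)$, then $\dist(x,H'\cap M)\le\sup_{u\in H}\|[x,u]\|_2$. Hence for $H_n\le U(M_n)$, the commutant in $\prod_\cU M_n$ of $\{(u_n)_\cU:u_n\in H_n\}$ is $\prod_\cU(H_n'\cap M_n)$.
\item[(c)] If $B\subseteq M$ is finite dimensional and unital, then $B'\cap M$ is a direct sum of II$_1$ factors, one for each summand of $B$, and $(B'\cap M)'\cap M=B$.
\item[(d)] There are $D\in\omega$ and $\kappa>0$ such that every full matrix algebra $A$ contains unitaries $u_1,\dots,u_D$ with
\[
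\|y-\tau(y)1\|_2\le\kappa\Big(\sum_i\|[y,u_i]\|_2^2\Big)^{1/2}\qquad\text{for all }y\in A.
\]
\end{enumerate}
\end{fact}

Clauses (a)--(c) are standard. Clause (d) is the existence of quantum expanders \cite{Ha}; the finitely many small dimensions are absorbed into $\kappa$.

The next proof combines two known devices: definability from spectral gap (see \cite{Gol,FJP}), and recognizing group elements by the comultiplication (see \cite{IPV}).

\begin{claim}\label{theta}
There is a formula $\theta(x,\bar y)$ with the following property. If $M$ is a II$_1$ factor and $\Gamma\le U(M)$ is finite and orthonormal, then for some tuple $p$ from $(M)_1$ we have $\theta(x,p)=\dist(x,\Gamma)$ for all $x\in(M)_1$.
\end{claim}

\begin{proof}
Let $A=B(\ell^2\Gamma)$, with matrix units $e_{g,h}$ and left regular representation $\lambda$. Now $M$ contains a unital copy of $A\otimes A$, so by \ref{facts}(a) we may assume $\Gamma=\{\lambda_g\otimes1:g\in\Gamma\}$. We identify $A$ with $A\otimes 1$.

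Let $p=(u_1,\dots,u_D,w,\sigma)$, where the $u_i\in A$ are as in \ref{facts}(d), $w=\sum_h e_{h,h}\otimes\lambda_h$, and $\sigma\in A\otimes A$ is the flip. For $x\in(M)_1$ put
\begin{align*}
\alpha(x)&=\sup_{y}\Big(\|[x,y]\|_2-2\kappa\big(\textstyle\sum_i\|[y,u_i]\|_2^2\big)^{1/2}\Big),\\
\beta(x)&=1-\re\tau\big(wxw^*\,(x\sigma x\sigma)^*\big).
\end{align*}
Both are non-negative, and $\beta$ is $3$-Lipschitz. Let $E_A$ be the conditional expectation onto $A$.

\begin{enumerate}
\item[$(*)_1$] $\alpha$ vanishes on $(A)_1$, and $\|x-E_Ax\|_2\le\alpha(x)$.
\end{enumerate}
[Why? We have $M=A\otimes(A'\cap M)$. So the inequality of \ref{facts}(d) holds for all $y\in M$ when $\tau(y)1$ is replaced by the expectation $Ey$ of $y$ onto $A'\cap M$. For $x\in(A)_1$ we have $\|[x,y]\|_2\le2\|y-Ey\|_2$, so $\alpha(x)=0$. For the inequality let $y$ range over $U(A'\cap M)$ and use \ref{facts}(b),(c).]

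\begin{enumerate}
\item[$(*)_2$] $\beta$ vanishes on $\Gamma$, and $\dist(a,\Gamma)\le2\beta(a)^{1/2}$ for $a\in(A)_1$.
\end{enumerate}
[Why? Write $a=\sum_gd_g\lambda_g$ with each $d_g$ diagonal. The summands are orthogonal, so $\sum_g\|d_g\|_2^2\le1$. Also $w(a\otimes1)w^*=\sum_gd_g\lambda_g\otimes\lambda_g$ and $(a\otimes 1)\sigma(a\otimes 1)\sigma=a\otimes a$. Hence
\[
1-\beta(a)=\sum_g\|d_g\|_2^2\,\re\tau(\lambda_ga^*).
\]
This gives $\beta(\lambda_g)=0$. If $\beta(a)<1$, then some $g$ satisfies $\re\tau(\lambda_ga^*)\ge1-\beta(a)$, so $\|a-\lambda_g\|_2^2\le2\beta(a)$. If $\beta(a)\ge1$, the bound is trivial.]

Let $\gamma=\alpha+2(\beta+3\alpha)^{1/2}$. By $(*)_1$, and by $(*)_2$ for $a=E_Ax$, the function $\gamma$ vanishes on $\Gamma$ and satisfies $\dist(x,\Gamma)\le\gamma(x)$. So $\theta(x,p)=\inf_y(\|x-y\|_2+\gamma(y))$ is as required.
\end{proof}

\begin{definition}
A tuple $p$ from $(M)_1$ \emph{codes} $\Gamma$ when $\Gamma$ is an orthonormal subgroup of $U(M)$, finite or not, and $\theta(x,p)=\dist(x,\Gamma)$ for all $x\in (M)_1$.
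\end{definition}

\begin{observation}\label{obs}
1) If $p_n$ codes $\Gamma_n$ in $M_n$, then $(p_n)_\cU$ codes $\prod_n\Gamma_n/\cU$ in $\prod_\cU M_n$.

\noindent 2) If $F$ is an isomorphism and $p$ codes $\Gamma$, then $F(p)$ codes $F(\Gamma)$.

\noindent 3) The statement ``$p$ codes a group, $q$ codes a subgroup of it, and $s$ belongs to the group'' depends only on the type of $(p,q,s)$.
\end{observation}

\begin{proof}
Parts (1) and (2) are immediate. For (3), being the distance function to a non-empty closed set is an elementary property of a predicate, and one may quantify over such a set \cite[\S9]{BBHU}.
\end{proof}

It is convenient to pass to classical logic. Fix a countable set $\Phi$ of formulas which is uniformly dense among all formulas and contains $\theta$, $\|x-y\|_2$ and $\|xy-z\|_2$. Let $L$ be the classical vocabulary with a relation symbol $[\varphi\prec r]$ for each $\varphi\in\Phi$ and each rational $r$.

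\begin{definition}
A \emph{presentation} of $M$ is an $L$-structure $\cD$ together with a map $x\mapsto\hat x$ from $\cD$ onto a dense subset of $(M)_1$, such that for all tuples $x$
\[
\varphi(\hat x)<r\ \Longrightarrow\ \cD\models[\varphi\prec r](x)\ \Longrightarrow\ \varphi(\hat x)\le r.
\]
\end{definition}

Every separable factor has a countable presentation. If $\cD_n$ presents $M_n$, then $\prod_n\cD_n/\cU$ presents $\prod_\cU M_n$, and the map $x\mapsto\hat x$ is then onto the unit ball.

\begin{claim}\label{levels}
There are $L$-formulas for which the following hold.

\noindent 1) Suppose that $\cD$ presents $M$, that $\hat p$ codes $\Gamma$, and that $\hat q^1,\dots,\hat q^l$ code subgroups $H^1,\dots,H^l$ of $\Gamma$. Then these formulas, with parameters $p,q^1,\dots,q^l$, interpret $(\Gamma,H^1,\dots,H^l)$ in $\cD$.

\noindent 2) Suppose also that $M=\prod_\cU M_n$ and $\cD=\prod_n\cD_n/\cU$, where $\cD_n$ is a countable presentation of $M_n$. Then for $\cU$-most $n$ the same formulas, with the $n$-th coordinates of the parameters, interpret in $\cD_n$ a countable group with subgroups $(\Gamma_n,H^1_n,\dots,H^l_n)$. We call these the \emph{levels}. There are maps $\phi_n:\Gamma_n\to U(M_n)$ such that $(g_n)\mapsto(\phi_n(g_n))_\cU$ is an isomorphism
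\[
\prod_n(\Gamma_n,H_n^1,\dots,H_n^l)/\cU\ \cong\ (\Gamma,H^1,\dots,H^l).
\]
\end{claim}

\begin{proof}
1) The domain is defined by $[\theta\prec\frac1{10}](x,p)$. For $x$ in the domain, $\hat x$ is within $\frac1{10}$ of a unique $g\in\Gamma$, and by density every $g$ arises in this way. Equality is defined by $[\|x-y\|_2\prec1]$, the product by $[\|xy-z\|_2\prec1]$, and $H^i$ by $[\theta\prec1](x,q^i)$. These definitions are correct because in each case the value in question is either at most $\frac3{10}$ or at least $\sqrt2-\frac3{10}>1$.

2) By \L o\'s's theorem the levels are defined for $\cU$-most $n$, and their ultraproduct is the structure interpreted in $\cD$. A member $g$ of $\Gamma_n$ is an equivalence class in $\cD_n$. Choose $y\in g$ for which $\theta(\hat y,\hat p_n)$ is within $2^{-n}$ of its infimum over this class. Let $\phi_n(g)$ be a unitary with $\hat y=\phi_n(g)|\hat y|$.

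Let $(g_n)$ correspond to $g\in\Gamma$, and let $y_n\in g_n$ be the chosen members. There is $x=(x_n)\in\cD$ with $\hat x=g$. Then $x_n\in g_n$ for $\cU$-most $n$, and $\lim_\cU\theta(\hat x_n,\hat p_n)=0$. Hence also $\lim_\cU\theta(\hat y_n,\hat p_n)=0$. So $(\hat y_n)_\cU$ belongs to $\Gamma$ and is within $\frac1{10}$ of $g$, which means that it equals $g$. As $g$ is unitary, $(\phi_n(g_n))_\cU=g$ as well.
\end{proof}

The following is a form of the stability theorem of Gowers and Hatami \cite{GH}, see also \cite{DOT}. We include its short proof.

\begin{claim}\label{stab}
Let $G$ be a finite group, $N$ a II$_1$ factor, and $\phi:G\to U(N)$ a map with $\|\phi(gh)-\phi(g)\phi(h)\|_2\le\varepsilon$ for all $g,h$. Then some homomorphism $\rho:G\to U(N)$ satisfies $\|\rho(g)-\phi(g)\|_2\le17\varepsilon$ for all $g$.
\end{claim}

\begin{proof}
Work in $N\otimes B(\ell^2G)$, with the trace $\Tr$ which extends $\tau$ on the corner $N=N\otimes e_{1,1}$, and with the corresponding norm $\|\cdot\|_2$. Let
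\[
v=|G|^{-1/2}\sum_h\phi(h)^*\otimes e_{h,1},\qquad e=vv^*.
\]
Then $v^*v=1_N$, $\Tr e=1$ and $\|\lambda_gv-v\phi(g)\|_2\le\varepsilon$. Hence $\|\lambda_ge\lambda_g^*-e\|_2\le2\varepsilon$. So the average $a$ of the $\lambda_ge\lambda_g^*$ commutes with $\lambda(G)$ and is within $2\varepsilon$ of $e$.

The spectral projection $r_0=1_{[1/2,1]}(a)$ is a projection nearest to $a$. So $\|r_0-e\|_2\le4\varepsilon$, and $|\Tr r_0-1|\le\|r_0-e\|_2^2\le16\varepsilon^2$. The commutant of $\lambda(G)$ has no minimal projections. Therefore it contains a projection $r$, comparable with $r_0$, with $\Tr r=1$. We have $\|r-e\|_2\le8\varepsilon$.

Write $re=w|re|$ with $w^*w=e$ and $ww^*=r$. Then $\Tr(ew)=\Tr|re|\ge\Tr(ere)$, so $\|w-e\|_2\le\|r-e\|_2\le8\varepsilon$. Now $\rho(g)=(wv)^*\lambda_g(wv)$ is a unitary representation in $N$. It is within $16\varepsilon$ of $v^*\lambda_gv$, which is within $\varepsilon$ of $\phi(g)$.
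\end{proof}

\begin{claim}\label{fin}
In \ref{levels}(2), let $H$ be one of $\Gamma,H^1,\dots,H^l$, with levels $H_n$. Then $H$ is matricial if and only if $H_n$ is finite for $\cU$-most $n$.
\end{claim}

\begin{proof}
Since \ref{levels}(2) applies to all sequences $(g_n)$, we have
\[
\lim_\cU\ \sup_{g,h\in H_n}\|\phi_n(gh)-\phi_n(g)\phi_n(h)\|_2=0.
\]
If the $H_n$ are finite, let $\rho_n$ be given by \ref{stab}. Then $H\subseteq\prod_\cU\spn\rho_n(H_n)$.

Conversely, let $H\subseteq\prod_\cU B_n$ with $B_n$ finite dimensional. For $\cU$-most $n$, the points $\phi_n(g)$, $g\in H_n$, are at mutual distance at least $1$, and each is within $\frac14$ of $(B_n)_1$. Indeed, otherwise a sequence of counterexamples would give a counterexample in $H$. As $(B_n)_1$ is compact, $H_n$ is finite for these $n$.
\end{proof}

\section{Isomorphisms remember finite dimension}

\begin{hypothesis}\label{hyp}
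In this section and the next, $\fd<\covN$.
\end{hypothesis}

\begin{definition}
Let $T$ be a subgroup of a group $\Gamma$. Then $\Gamma$ acts on $\Omega=\Gamma/T$, which has the base point $o=T$. The pair $(\Gamma,T)$ is \emph{full} when this action is faithful, and any two points of $\Omega$ are exchanged by a member of $\Gamma$ fixing all the other points.
\end{definition}

Fullness is a first order property. If $(\Gamma,T)$ is full, then $\Gamma$ contains every permutation of $\Omega$ with finite support.

\begin{mc}\label{main}
If $(A)$ then $(B)$, where:
\begin{enumerate}
\item[$(A)$]
\begin{enumerate}
\item[(a)] $(\Gamma_n,T_n)$ and $(\Gamma'_m,T'_m)$, for $n,m<\omega$, are countable full pairs, with coset spaces $\Omega_n$ and $\Omega'_m$;
\item[(b)] $f$ is an isomorphism from $\prod_n(\Gamma_n,T_n)/\cU$ onto $\prod_m(\Gamma'_m,T'_m)/\cV$; we also write $f$ for the induced bijection of the coset spaces;
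\item[(c)] $X_n\subseteq\Omega_n$, $X'_m\subseteq\Omega'_m$, and $f$ maps $X=\prod_nX_n/\cU$ onto $X'=\prod_mX'_m/\cV$;
\item[(d)] $X_n$ is finite and $|\Omega_n|\ge2^n|X_n|$, for $\cU$-most $n$;
\end{enumerate}
\item[$(B)$] $X'_m$ is finite for $\cV$-most $m$.
\end{enumerate}
\end{mc}

\begin{proof}
Suppose not. Changing the data outside a member of each ultrafilter, we may assume that every $X'_m$ is infinite, that every $X_n$ is non-empty, and that (d) holds for every $n$.

\medskip\noindent\underline{Stage A}: Few translates of $X'$ cover its coset space.

Let $\{h_\xi:\xi<\fd\}$ be a dominating family, and enumerate each $\Omega'_m$ in type $\omega$. Since $X'_m$ is infinite, some permutation $g_{\xi,m}\in\Gamma'_m$ of finite support is such that $g_{\xi,m}X'_m$ contains the first $h_\xi(m)$ points of $\Omega'_m$. Let $g_\xi=(g_{\xi,m})/\cV$. Every member of $\prod_m\Omega'_m$ is eventually bounded by some $h_\xi$. Hence
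\begin{enumerate}
\item[$(*)_1$] $\prod_m\Omega'_m/\cV=\bigcup_{\xi<\fd}g_\xi X'$.
\end{enumerate}

\medskip\noindent\underline{Stage B}: A point outside the corresponding translates of $X$.

Let $f^{-1}(g_\xi)=(\gamma_{\xi,n})/\cU$. Choose $Y_n\subseteq\Omega_n$ with exactly $2^n|X_n|$ members. Give $\prod_nY_n$ the product of the uniform measures. This is an atomless standard probability space, so fewer than $\covN$ null sets do not cover it.

The event $c(n)\in\gamma_{\xi,n}X_n$ has probability at most $2^{-n}$. By the Borel--Cantelli lemma, for each $\xi$ the set of $c$ for which it occurs infinitely often is null. By \ref{hyp} there is $c$ outside all these sets. Let $c_*=c/\cU$. Then
\begin{enumerate}
\item[$(*)_2$] $c_*\notin f^{-1}(g_\xi)X$ for every $\xi<\fd$.
\end{enumerate}

So $f(c_*)$ belongs to no $g_\xi X'$, contradicting $(*)_1$.
\end{proof}

\begin{discussion}\label{disc}
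1) In \cite[\S3]{Sh924} an isomorphism $F$ is refuted by adding a point $c_*$ and omitting the $F$-image of its type, the omission being secured by a comparison of sizes. There the model is under construction, and $\diamondsuit$ predicts $F$. Here the ultraproducts are given, so nothing can be predicted. Instead $\fd$ bounds the number of formulas needed to exclude all candidates for $F(c_*)$, and $\covN$ supplies $c_*$. The omitted type is $\{y\notin g_\xi X':\xi<\fd\}$.

\noindent 2) Clause (d) asks for room around $X_n$. A II$_1$ factor always provides this room, since it contains arbitrarily large symmetric groups.

\noindent 3) The passage to groups is needed in Stage A. There the number of transpositions that we multiply is not bounded in terms of the accuracy of the $m$-th coordinate. In the factor the errors would accumulate, while in the level $\Gamma'_m$ there are no errors.
\end{discussion}

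\begin{claim}\label{sym}
Let $B$ be a finite dimensional unital subalgebra of a II$_1$ factor $M$, and let $\varepsilon>0$. For all large $k$ and all $K\ge k$ there is an orthonormal copy of $\Sym(K)$ in $U(M)$ such that every $b\in(B)_1$ is within $\varepsilon$ of the unit ball of the span of its subgroup $\Sym(k)$.
\end{claim}

\begin{proof}
Start with any orthonormal copy of $\Sym(K)$, and let $C$ be the span of $\Sym(k)$, where $k\ge5$. The algebra $C$ has two one-dimensional summands, of total trace $2/k!$. Every other summand is a matrix algebra of size $d\ge k-1$.

Let $f_i$ be a minimal projection in the $i$-th summand of $B$, and let $t_i=\tau(f_i)$. Map $B$ into each summand of $C$ of size $d>1$, giving the $i$-th summand of $B$ multiplicity $\lfloor t_id\rfloor$. This defines a $*$-homomorphism $\iota:B\to C$. The numbers $t'_i=\tau(\iota f_i)$ satisfy $t'_i\le t_i$, and $t'_i\to t_i$ as $k\to\infty$.

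By \ref{facts}(c) there is a projection $q\in B'\cap M$ with $\tau(f_iq)=t'_i$ for all $i$. By \ref{facts}(a), after conjugating our copy of $\Sym(K)$ we have $\iota(b)=bq$. Finally $\|b-bq\|_2\le\tau(1-q)^{1/2}<\varepsilon$ when $k$ is large.
\end{proof}

\begin{theorem}\label{pres}
Let $M_n,N_m$ be separable II$_1$ factors, and let $F$ be an isomorphism from $\bM=\prod_\cU M_n$ onto $\bN=\prod_\cV N_m$. Then a set $Z\subseteq\bM$ is matricial if and only if $F(Z)$ is.
\end{theorem}

\begin{proof}
By symmetry it suffices to show that $F(\prod_\cU B_n)$ is matricial when the $B_n$ are finite dimensional. By \ref{sym} choose $k_n$ and orthonormal groups $\Gamma_n\cong\Sym(2^nk_n)$ in $U(M_n)$, with subgroups $S_n=\Sym(k_n)$, so that
\begin{enumerate}
\item[$(*)_1$] $\prod_\cU B_n\subseteq\prod_\cU\spn S_n$.
\end{enumerate}
Let $T_n\le\Gamma_n$ be the stabilizer of one of the $k_n$ points moved by $S_n$. Let $\Gamma,T,S\subseteq\bM$ be the ultraproducts of these groups. By \ref{theta} and \ref{obs}, the groups $F(\Gamma),F(T),F(S)$ are coded in $\bN$. Let $(\Gamma'_m,T'_m,S'_m)$ be their levels, for some countable presentations of the $N_m$. So $F$ induces an isomorphism
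\[
f:\prod_n(\Gamma_n,T_n,S_n)/\cU\longrightarrow\prod_m(\Gamma'_m,T'_m,S'_m)/\cV .
\]

\begin{enumerate}
\item[$(*)_2$] $S'_m$ is finite for $\cV$-most $m$.
\end{enumerate}
[Why? Let $X_n=S_no$ and $X'_m=S'_mo$ be the orbits of the base points. Each $(\Gamma_n,T_n)$ is full, and $S_n$ fixes every point outside $X_n$. By \L o\'s's theorem the same holds for $(\Gamma'_m,T'_m,S'_m)$, for $\cV$-most $m$. The orbits are defined by the same formula on both sides, so \ref{main}(A)(c) holds. Also $|X_n|=k_n$ and $|\Omega_n|=2^nk_n$. By \ref{main}, $X'_m$ is finite for $\cV$-most $m$, and $S'_m$ acts faithfully on it.]

By $(*)_2$ and \ref{fin}, there are finite dimensional unital $C_m\subseteq N_m$ with $F(S)\subseteq\prod_\cV C_m$.

\begin{enumerate}
\item[$(*)_3$] $F$ maps $\prod_\cU\spn S_n$ into $\prod_\cV C_m$.
\end{enumerate}
[Why? Let $x\in\prod_\cU\spn S_n$. By \ref{facts}(b), $x$ commutes with $S'\cap\bM$, the commutant of $S$. So $F(x)$ commutes with the commutant of $F(S)$ in $\bN$, which contains $\prod_\cV(C'_m\cap N_m)$. By \ref{facts}(b),(c) we get $F(x)\in\prod_\cV C_m$.]

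The theorem follows from $(*)_1$ and $(*)_3$.
\end{proof}

\begin{theorem}\label{hyper}
If $M$ is a separable II$_1$ factor and $M^\cV\cong R^\cU$ for some $\cU,\cV$, then $M\cong R$.
\end{theorem}

\begin{proof}
Every finite subset of $R^\cU$ is matricial. By \ref{pres}, every finite subset $E$ of $M$ is matricial in $M^\cV$. So for each $\varepsilon>0$ there is a finite dimensional subalgebra of $M$ within distance $\varepsilon$ of every member of $E$. By the uniqueness theorem of Murray and von Neumann \cite{MvN}, $M\cong R$.
\end{proof}

Since $R$ is elementarily equivalent to separable factors other than itself, this already answers Question \ref{q1}.

\section{Constructing factors with no common ultrapower}

For an arbitrary theory we do not have a model as well understood as $R$. We therefore build two models, and distinguish them by the sets of integers coded in their definable groups.

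Recall that a \emph{Scott set} is a non-empty family $\cS\subseteq\mathcal P(\omega)$ which is closed under joins and Turing reducibility, and which contains a branch of each infinite binary tree that it contains. A structure in a countable vocabulary, with a fixed G\"odel numbering, is \emph{$\cS$-saturated} when:
\begin{enumerate}
\item[(i)] the complete type of each finite tuple belongs to $\cS$;
\item[(ii)] each finitely satisfiable set of formulas which has finitely many parameters and belongs to $\cS$ is realized.
\end{enumerate}

\begin{fact}\label{scott}
1) If $\cS$ is a countable Scott set and $t\in\cS$ is a complete theory, then $t$ has a countable $\cS$-saturated model \cite[Chapter 15]{Ka}.

\noindent 2) Every $t\subseteq\omega$ belongs to a countable Scott set which does not contain the Turing jump of $t$; iterate the low basis theorem \cite{JS} relative to $t$. It also belongs to a countable Scott set closed under the jump, namely the family of sets arithmetical in $t$.
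\end{fact}

\begin{theorem}\label{every}
For every separable II$_1$ factor $M$ there is a separable II$_1$ factor $N\equiv M$ such that $M^\cU\not\cong N^\cV$ for all $\cU,\cV$.
\end{theorem}

\begin{proof}
\underline{Stage A}: A sentence about full pairs.

Consider structures $\fA=(\Gamma,T,s)$, where $(\Gamma,T)$ is full and $s\in\Gamma$. Let
\[
a_i=s^io\quad(i<\omega),\qquad X_g=\{i<\omega:ga_i\ne a_i\}\quad(g\in\Gamma).
\]
Let $\fA^+$ be the expansion of $\fA$ by a predicate for the members of $\Gamma$ with finite support in $\Omega$.

\begin{enumerate}
\item[$(*)_1$] There is a first order sentence $\psi$ such that, for all such $\fA$, we have $\fA^+\models\psi$ if and only if the $a_i$ are distinct and $\{X_g:g\in\Gamma\}$ is not closed under the Turing jump.
\end{enumerate}
[Why? The finite subsets of $\Omega$ with at least two members are exactly the non-empty finite supports. So in $\fA^+$ we can quantify over finite subsets of $\Omega$. Two of them have the same size if and only if some $g\in\Gamma$ maps one onto the other. The $a_i$ are distinct if and only if no finite set containing $o$ is closed under $s$. Assume that this is so.

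Call a finite set $Z$ an $x$-segment when $o\in Z$ and $sz\in Z$ for all $z\in Z\setminus\{x\}$. An $x$-segment exists exactly when $x$ is one of the $a_i$, and the least $a_i$-segment is $\{a_0,\dots,a_i\}$. This defines the set $\{a_i:i<\omega\}$ and its order.

Addition of indices is defined by comparing the sizes of intervals. The sets of indices $\{0,1,4,\dots,i^2\}$ are recognized by starting with $0,1$ and having successive gaps which grow by $2$. So squaring is definable, and hence so is multiplication. Lastly, ``$Y$ is the jump of $X$'' is an arithmetical relation.]

\medskip\noindent\underline{Stage B}: Two factors.

For each $n$ take an orthonormal copy of $\Sym(n+2)$ in $U(M)$, the stabilizer of a point, and an $(n+2)$-cycle. Fix a free ultrafilter, let $\bM_0$ be the corresponding ultrapower of $M$, and let $\cD_0$ be the corresponding ultrapower of a countable presentation of $M$. By \ref{theta} and \ref{obs} there is a tuple $c=(p,q,s)$ from $\cD_0$ such that $\hat p$ codes the ultraproduct of the groups, $\hat q$ codes the ultraproduct of the stabilizers, and $\hat s$ is given by the cycles. Let $\pi$ be the type of $\hat c$ in $\bM_0$. Let $t$ be the classical complete theory of $(\cD_0,c)$.

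For a tuple $e$ of the same length in any presentation, let $\fA(e)$ be the structure $(\Gamma,T,s)$ interpreted with parameters $e$ by the formulas of \ref{levels}. It is defined only when these formulas do yield a full pair and a member of the group. We call $e$ \emph{deficient} when $\fA(e)$ is defined and $\fA(e)^+\models\psi$.

\begin{enumerate}
\item[$(*)_2$] Every countable model $(\cD,c)$ of $t$ is a presentation of a separable II$_1$ factor elementarily equivalent to $M$, in which $\hat c$ has type $\pi$. Moreover $\fA(c)$ is defined, and its $a_i$ are distinct.
\end{enumerate}
[Why? As $\cD_0$ is $\aleph_1$-saturated, we may assume $(\cD,c)\prec(\cD_0,c)$. Let $x$ be from $\cD$ and $\varphi\in\Phi$, and suppose $\inf_y\varphi(\hat x,y)<r$ in $\bM_0$. Then $[\varphi\prec r](x,y)$ has a solution in $\cD_0$, hence a solution $y$ in $\cD$, and $\varphi(\hat x,\hat y)\le r$. By the Tarski--Vaught test, the closure of $\{\hat x:x\in\cD\}$ is the unit ball of an elementary subfactor of $\bM_0$. The last assertion holds in $\cD_0$ and is expressed by a set of first order sentences.]

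\begin{enumerate}
\item[$(*)_3$] Suppose that $\cD$ is $\cS$-saturated, that $\fA(e)$ is defined for a tuple $e$ from $\cD$, and that its $a_i$ are distinct. Then $\{X_g:g\in\Gamma\}=\cS$.
\end{enumerate}
[Why? If $y\in\cD$ represents $g$, then $X_g$ is computable from the type of $(y,e)$. So $X_g\in\cS$.

Conversely, let $X\in\cS$. The conditions ``$ga_i\ne a_i$'' for $i\in X$ and ``$ga_i=a_i$'' for $i\notin X$ form a set of formulas computable from $X$. Those with $i<j$ are satisfied by the product of the transpositions $(a_i\ a_{i+j})$ for $i\in X$, $i<j$. So the whole set is realized.]

By \ref{scott}(2) choose countable Scott sets $\cS_1,\cS_2$ containing $t$, such that $\cS_2$ is closed under the jump and $\cS_1$ is not. For $\ell=1,2$ let $(\cD_\ell,c)$ be a countable $\cS_\ell$-saturated model of $t$, and let $N_\ell$ be the factor that it presents. By $(*)_1$--$(*)_3$,
\begin{enumerate}
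\item[$(*)_4$] $N_1\equiv N_2\equiv M$, the tuple $c$ is deficient in $\cD_1$, and no tuple is deficient in $\cD_2$.
\end{enumerate}

\medskip\noindent\underline{Stage C}: Deficiency passes through isomorphisms.

Call a countable presentation \emph{$\pi$-deficient} when it contains deficient tuples $e_n$ $(n<\omega)$ such that the types of the $\hat e_n$ converge to $\pi$, that is, the value of each formula converges.

\begin{enumerate}
\item[$(*)_5$] Let $P,Q$ be separable II$_1$ factors with $P^\cU\cong Q^\cV$. If some countable presentation of $P$ is $\pi$-deficient, then every countable presentation $\cE$ of $Q$ is $\pi$-deficient.
\end{enumerate}

To prove this, let $F$ be the isomorphism and let $\langle e_n:n<\omega\rangle$ be the given sequence. The tuple $(\hat e_n)_\cU$ realizes $\pi$. By \ref{obs}(3) it consists of a code for a group $\Gamma$, a code for a subgroup, and a member of $\Gamma$. The same is true of its image under $F$, which we write as $(\hat e'_m)_\cV$ with $e'_m$ from $\cE$. By \ref{levels} and \L o\'s's theorem, $\fA(e'_m)$ is defined for $\cV$-most $m$, and $F$ induces an isomorphism
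\[
f:\prod_n\fA(e_n)/\cU\longrightarrow\prod_m\fA(e'_m)/\cV .
\]

Each $\fA(e_n)$ is infinite, because $e_n$ is deficient. So $\Gamma$ is not matricial, by \ref{fin}. By \ref{pres}, $F(\Gamma)$ is not matricial either. By \ref{fin} again, $\fA(e'_m)$ is infinite for $\cV$-most $m$. The actions are faithful, so the coset spaces on both sides are infinite.

Now let $f$ send $(g_n)/\cU$ to $(g'_m)/\cV$. Then $f$ maps the ultraproduct of the supports of the $g_n$ onto the ultraproduct of the supports of the $g'_m$. As the coset spaces are infinite, the inequality in \ref{main}(A)(d) holds for all finite sets. Applying \ref{main} to $f$ and to $f^{-1}$, we see that $g_n$ has finite support for $\cU$-most $n$ if and only if $g'_m$ has finite support for $\cV$-most $m$. Therefore $f$ is an isomorphism
\[
\prod_n\fA(e_n)^+/\cU\longrightarrow\prod_m\fA(e'_m)^+/\cV .
\]

The left side satisfies $\psi$, so $e'_m$ is deficient for $\cV$-most $m$. Also, the types of the $\hat e'_m$ converge to $\pi$ along $\cV$. Since $\Phi$ is countable and dense, a suitable subsequence of the $e'_m$ shows that $\cE$ is $\pi$-deficient. This proves $(*)_5$.

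\medskip\noindent\underline{Stage D}: The choice of $N$.

By $(*)_2$ and $(*)_4$, the presentation $\cD_1$ is $\pi$-deficient, as witnessed by a constant sequence, and $\cD_2$ is not.

If some countable presentation of $M$ is $\pi$-deficient, let $N=N_2$. Otherwise let $N=N_1$. In both cases $(*)_5$ shows that $M^\cU\not\cong N^\cV$ for all $\cU,\cV$.
\end{proof}

\section{Weaker versions of the assumptions}

Hypothesis \ref{hyp} was used directly only in Stage B of \ref{main}. In particular, the factors $N_1,N_2$ of \S3 are constructed in ZFC. The hypothesis holds after adding $\aleph_2$ random reals to a model of CH, where $\fd=\aleph_1$ and $\covN=\aleph_2$; see \cite[\S11]{Bl}. It cannot be omitted, since \ref{pres}, \ref{hyper} and \ref{every} all fail under CH.

\begin{conclusion}
1) If for some complete theory of II$_1$ factors any two separable models have isomorphic ultrapowers over $\omega$, then $\covN\le\fd$.

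\noindent 2) If ZFC is consistent, then each of the following is independent of ZFC:
\begin{enumerate}
\item[(a)] $(*)^{\rm ee}_{M,N}$ implies $(*)^{\rm up}_{M,N}$, for all separable II$_1$ factors $M,N$;
\item[(b)] the same holds for the separable models of at least one complete theory of II$_1$ factors;
\item[(c)] some separable II$_1$ factor $M\not\cong R$ satisfies $(*)^{\rm up}_{M,R}$.
\end{enumerate}
\end{conclusion}

Separability can be relaxed somewhat.

\begin{claim}
Assume $\fd<\covN$. Then Theorem \ref{pres} holds for II$_1$ factors of density character at most $\aleph_1$.
\end{claim}

\begin{proof}
The presentations and the levels now have cardinality at most $\aleph_1$. Their countability was used only in Stage A of \ref{main}, so we redo that stage. Identify each $\Omega'_m$ with a subset of $\omega_1$. Every member of $\prod_m\Omega'_m$ has its range inside some $\delta<\omega_1$. For each $\delta$, apply the argument of Stage A to the countable sets $\Omega'_m\cap\delta$. Altogether we obtain $\aleph_1\cdot\fd=\fd$ translates of $X'$ which cover the coset space.
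\end{proof}

Our methods do not decide the following.

\begin{question}
Assume $\fd<\covN$. Is $R$ the only separable II$_1$ factor that is determined, among separable factors, by its ultrapowers over $\omega$?
\end{question}

\begin{thebibliography}{BBHU08}

\bibitem[AT26]{AT} V. Alekseev and A. Thom, \emph{The metric theory of tracial matrix algebras does not converge}, arXiv:2611.22822.

\bibitem[AG26]{AG} H. Ando and I. Goldbring, \emph{Matrix ultraproducts have trivial fundamental group}, arXiv:2611.18328.

\bibitem[BBHU08]{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, Vol. 2, London Math. Soc. Lecture Note Ser. 350, 2008, 315--427.

\bibitem[Bl10]{Bl} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of set theory, Springer, 2010, 395--489.

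\bibitem[BCI17]{BCI} R. Boutonnet, I. Chifan and A. Ioana, \emph{II$_1$ factors with nonisomorphic ultrapowers}, Duke Math. J. \textbf{166} (2017).

\bibitem[DT26]{DT} B. De Bondt and A. Thom, \emph{A universal sofic ultraproduct group with trivial outer automorphism group}, arXiv:2612.15138.

\bibitem[DOT19]{DOT} M. De Chiffre, N. Ozawa and A. Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, Mathematika \textbf{65} (2019).

\bibitem[FHS13]{FHS1} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras I: stability}, Bull. London Math. Soc. \textbf{45} (2013).

\bibitem[FHS14a]{FHS2} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014).

\bibitem[FHS14b]{FHS3} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras III: elementary equivalence and II$_1$ factors}, Bull. London Math. Soc. \textbf{46} (2014); arXiv:1111.0998.

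\bibitem[FJP23]{FJP} I. Farah, D. Jekel and J. Pi, \emph{Quantum expanders and quantifier reduction for tracial von Neumann algebras}, preprint, 2023.

\bibitem[Gol23]{Gol} I. Goldbring, \emph{Spectral gap and definability}, in: Beyond first order model theory, Vol. II, CRC Press, 2023.

\bibitem[Got24]{Go} T. Goto, \emph{Keisler's theorem and cardinal invariants}, J. Symbolic Logic \textbf{89} (2024).

\bibitem[GH17]{GH} W. T. Gowers and O. Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. \textbf{208} (2017).

\bibitem[Ha07]{Ha} M. B. Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A \textbf{76} (2007), 032315.

\bibitem[IPV13]{IPV} A. Ioana, S. Popa and S. Vaes, \emph{A class of superrigid group von Neumann algebras}, Ann. of Math. \textbf{178} (2013).

\bibitem[JS72]{JS} C. G. Jockusch and R. I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972).

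\bibitem[Ka91]{Ka} R. Kaye, \emph{Models of Peano arithmetic}, Oxford Logic Guides 15, Oxford University Press, 1991.

\bibitem[MvN43]{MvN} F. J. Murray and J. von Neumann, \emph{On rings of operators IV}, Ann. of Math. \textbf{44} (1943).

\bibitem[Sh:326]{Sh326} S. Shelah, \emph{Vive la diff\'erence I: nonisomorphism of ultrapowers of countable models}, in: Set theory of the continuum, MSRI Publ. 26, Springer, 1992.

\bibitem[Sh:509]{Sh509} S. Shelah, \emph{Vive la diff\'erence III}, Israel J. Math. \textbf{166} (2008); arXiv:math/0112237.

\bibitem[Sh:924]{Sh924} S. Shelah, \emph{Models of PA: when two elements are necessarily order automorphic}, arXiv:1004.3342.

\end{thebibliography}

\end{document}
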